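\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\begin{document}
\title{GENERATION OF A $\mbox{\boldmath$\gamma$}$-RAY LASER WITH MANY PHOTONS PER ELECTRON\\ IN A CHIRPED BACKGROUND LASER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\gamma$-ray emission of electrons wiggling in a chirped laser is studied in the single-mode quantum theory. In the weak-coupling limit, the lasing threshold and the output are found for an arbitrary electron energy distribution. Above threshold the number of photons per electron grows linearly with the range of the chirp, instead of saturating at one half or one. For narrow beams the photon statistics is obtained in closed form, and the many-photon yield of a seeded laser is proved uniformly in the electron number.

{\bf PACS number(s)}: 42.55.Vc, 41.60.Cr, 42.50.Ct
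\end{abstract}
\maketitle

\section{Introduction}

A laser in the $\gamma$-ray range would bring coherent optics to the scale of nuclear transitions. One of the simplest proposals for it is the head-on collision of an electron beam with an optical laser. Zhang \cite{zhang} described this collision by the quantum wiggling of electrons in the background wave. From the balance between emission and reabsorption he obtained about half a $\gamma$ quantum per electron. He assumed a monoenergetic beam, and left open the critical bound that separates lasing from ordinary scattering.

The same system is studied as the quantum free-electron laser \cite{bm,boni,k15,k19,k21,debus,osc,dattoli}. Its coherent many-electron theory gives at most one photon per electron \cite{k21}, and requires an energy spread well below the recoil of one emission \cite{k15}. The best improvement of the yield known to us uses higher resonances \cite{kg}. It gives two photons per electron at high gain and three at low gain. However, each additional photon lengthens the interaction by a factor of the order of the inverse quantum parameter, which is large in this regime.

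Here we show that a chirp of the background laser removes both restrictions. Let $N$ electrons have any energy distribution, and let $N_*$ be the largest number of them in an energy interval of one recoil. The chirp rate fixes a critical number $N_c$. If the resonance is swept downward through $M$ recoils, starting at that interval and from the photon vacuum, we find in the weak-coupling limit
\begin{equation}
\langle n\rangle\ge M(N_*-N_c)-(N-N_*)
\label{intro}
\end{equation}
for the number of $\gamma$ quanta. For $N_*>N_c$ the yield per electron therefore has no ceiling in the model. We also obtain an upper bound, which shows that $N_*=N_c$ is the threshold of a large beam and determines its output to leading order.

Keeping electrons resonant while they slow down is the idea of the classical tapered wiggler \cite{kmr}. Successive adiabatic recoils are familiar from atomic Bloch oscillations \cite{peik}, and have been studied in mean-field theory with a ring cavity \cite{sam}. A single sweep of many two-level systems through a quantized mode is known to have a critical rate logarithmic in their number \cite{ag,it}, and has been solved exactly \cite{sl,ss,syc}. We use these ideas. The new problem is that one field couples all the recoil steps, and that the slower electrons of a broad beam absorb what the faster ones emit.

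Section \ref{S2} sets up the Hamiltonian, and section \ref{S3} derives the probabilities of emission and absorption. Section \ref{S4} solves their balance, and gives the threshold and the intensity. Section \ref{S5} treats a seeded narrow beam at fixed collective coupling and arbitrary $N$. Section \ref{S6} concerns the photon statistics and the coherence. Section \ref{S7} contains the conclusions.

\section{Quantum wiggling and recoil of electrons in a chirped laser\label{S2}}

We use $\hbar=c=1$ and $e^2=4\pi\alpha$. A circularly polarized laser of amplitude $A$ and wave number $k$ propagates along $z$. The electrons, and a $\gamma$ mode of wave number $k'$, travel along $-z$.

A wiggling electron has the effective mass $m_*=(m^2+e^2A^2)^{1/2}$ and a conserved $P=E-p_z\simeq2E$. Each $\gamma$ quantum takes $2k'$ from $P$. The $l$-th emission is therefore resonant with the laser wave number $k_l$ given by
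\begin{equation}
2k_l=\frac{m_*^2}{P-2lk'}-\frac{m_*^2}{P-2(l-1)k'} .
\end{equation}
For $l=1$ this is the backscattering formula of \cite{zhang}.

Suppose that the energy spread and the total energy loss are small compared with $E$. They may be large compared with $k'$. For electron $j$, of initial energy $E_j$, we then have $2k_l=2k^{(0)}+\Omega(x_j+l-1)$, with
\begin{equation}
\Omega=\frac{4kk'}{E},\qquad x_j=\frac{E_0-E_j}{k'} .
\end{equation}
Here $E_0$ is a reference energy, and $k^{(0)}$ is resonant with the first emission at that energy.

Let the integer $l_j$ be the net number of quanta emitted by electron $j$, and let $S_j$ raise it by one. The wiggling couples the electron to the mode through the cross term of $e^2(\mathbf A+\mathbf A')^2/P$, where $\mathbf A'$ is the quantized potential. The Hamiltonian is
\begin{align}
H={}&\sum_{j=1}^N\Big[\frac{\Omega}{2}\,l_j(l_j-1)+\big(\Omega x_j+\delta(t)\big)l_j\Big]\nonumber\\
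&+g\,h(t)\sum_{j=1}^N\big(a^\dagger S_j+aS_j^\dagger\big).
\label{H}
\end{align}
In it $\delta(t)=2k^{(0)}-2k(t)$ describes the chirp, and $0\le h\le1$ is the envelope of the laser. The shift of the resonance with the envelope is included in $\delta$. For a mode of volume $\mathcal V$,
\begin{equation}
g=\frac{e^2A}{2E\sqrt{k'\mathcal V}},\qquad \Gamma\equiv g\sqrt N .
\label{g}
\end{equation}
The quantum regime is $\Gamma\ll\Omega$.

Equation (\ref{H}) is the standard many-electron Hamiltonian \cite{bm,k19,kg}, with a time-dependent laser. It omits other modes, losses, slippage, the Coulomb interaction and spin corrections of order $k'/E$. All our results refer to this model.

Initially every $l_j=0$, so the beam is not bunched. Electrons whose $x_j$ do not differ by integers occupy different momentum ladders, and exchange plays no role. The photon number is $n=a^\dagger a$, and $n-\sum_jl_j$ is conserved.

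\section{$\gamma$-emission and absorption at the level crossings\label{S3}}

Take $h=1$ and $\delta=-\beta t$ with $\beta>0$, so that the laser frequency rises linearly. Let the mode be empty at $t=0$, and define
\begin{equation}
\tau=\frac{\beta t}{\Omega},\qquad \kappa=\frac{2\pi g^2}{\beta},\qquad q=e^{-\kappa}.
\end{equation}
The sweep lasts for $0\le\tau\le M$, with $M$ an integer.

The current energy of electron $j$ is $E_0-y_jk'$, where $y_j=x_j+l_j$. Its level crosses the one reached by emission at $\tau=y_j$, and the one reached by absorption at $\tau=y_j-1$. With $n$ photons present, the Landau--Zener probabilities \cite{lz} of these transitions are
\begin{equation}
p_{\rm em}=1-q^{n+1},\qquad p_{\rm abs}=1-q^{n}.
\label{rule}
\end{equation}

We show that the probabilities of the final configurations are products of these factors and their complements, in the limit $g\to0$ at fixed $\kappa,\Omega,N,M$ and $x_j$. We assume that no $x_j$, and no difference of two of them, is an integer.

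Set $\Omega=1$ and write $H=H_0+gV$. Let $|\mathbf l\rangle$ be a configuration of the electrons and the mode, with diagonal energy $\mathcal E(t)$. Let $G$ be $(\mathcal E-H_0)^{-1}$ on the other configurations and zero on $|\mathbf l\rangle$. Consider
\begin{align}
\psi={}&\exp\Big[-i\!\int\!\big(\mathcal E+g^2\langle\mathbf l|VGV|\mathbf l\rangle\big)dt\Big]\nonumber\\
&\times\big(1+gGV+g^2GVGV\big)|\mathbf l\rangle .
\label{psi}
\end{align}
Only configurations one or two steps away enter. A one-step denominator vanishes linearly at a crossing. A two-step denominator is either a nonzero constant, or vanishes linearly midway between the two distinct crossing times of its steps. Hence no term has a double pole.

Let $d$ be the distance in $\tau$ to the nearest of these finitely many zeros. In $(H-i\partial_t)\psi$ the terms of first and second order in the coupling cancel. Since $\beta=2\pi g^2/\kappa$, the remainder has norm $O(g^3/d^2)$. Exclude the intervals $d<\Lambda g$, with $\Lambda$ large. The integral of the remainder over $dt=d\tau/\beta$ is then $O(1/\Lambda)$, and so are the corrections to $|\mathbf l\rangle$ in (\ref{psi}). By unitarity, each configuration only acquires a phase between the excluded intervals, up to an error $O(1/\Lambda)$.

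An excluded interval lasts a time $O(\Lambda/g)$ and contains at most one crossing. All other one-step transitions have frequencies bounded away from zero there. One integration by parts in Duhamel's formula shows that they change the state by $O(g)$ at fixed $\Lambda$. What remains is the two-state Landau--Zener problem with slope $\beta$ and coupling $g\sqrt{n+1}$ or $g\sqrt n$. Letting $g\to0$ and then $\Lambda\to\infty$ gives (\ref{rule}).

Finally, different histories do not interfere. An electron that absorbs, or fails to emit, has $y_j\le\tau$ and never meets another crossing. Its final $l_j$ therefore determines its whole history. This proves the product rule.

The rule also survives when crossings of different electrons overlap. For two-level systems with distinct splittings, coupled equally to one mode and swept linearly from $t=-\infty$ to $\infty$, every configuration-to-configuration probability is the product of the factors (\ref{rule}) and their complements, taken in the order of the crossings, at any $g$. This was found in \cite{sl}, is stated in section II of \cite{ss}, and was derived from integrability in \cite{syc}.

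Thus (\ref{rule}) holds as well when the crossings form separated groups, each short compared with one period of $\tau$ and treated as a complete sweep in the usual two-level approximation. A beam narrow compared with $k'$ gives one group per period.

\section{Balance between emission and absorption, the threshold and the intensity\label{S4}}

We now solve the random process defined by (\ref{rule}). The sweep carries with it an energy window one recoil wide. Let
\begin{align}
W(\tau)&=\#\{j:\ \tau<x_j\le\tau+1\},\nonumber\\
K(\tau)&=\#\{j:\ \tau<y_j\le\tau+1\}.
\end{align}
Thus $W$ counts the electrons that were initially in this window, and $K$ those that are in it now. Put $N_*=\max_\tau W(\tau)$.

An electron is in the window in one of two ways. Either it was there initially and did not absorb during the last period, or it emitted during that period. Therefore every history satisfies
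\begin{equation}
K(\tau)=W(\tau)+n(\tau)-n(\tau-1),
\label{count}
\end{equation}
where $n(\tau)=0$ for $\tau\le0$.

A second relation expresses the balance of (\ref{rule}). Define
\begin{equation}
r_i=\frac{1}{e^{\kappa i}-1},\quad R(n)=\sum_{i>n}r_i,\quad N_c=R(0),
\label{R}
\end{equation}
and consider the quantity
\begin{equation}
Z=K-R(n).
\end{equation}
There are three kinds of crossing.

(i) At an emission crossing the electron fails to emit with probability $q^{n+1}$. It then leaves the window, and $Z$ falls by $1$. Otherwise $Z$ rises by $r_{n+1}$. The change has mean zero and variance $r_{n+1}$.

(ii) At an absorption crossing with $n\ge1$ the electron fails to absorb with probability $q^n$. It then enters the window, and $Z$ rises by $1$. Otherwise $Z$ falls by $r_n$. The change has mean zero and variance $r_n$.

(iii) At an absorption crossing with $n=0$ the electron always enters, and $Z$ rises by $1$.

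So $Z$ is conserved on average while the mode is occupied, and its mean never decreases:
\begin{equation}
\langle Z(\tau)\rangle\ge W(0)-N_c .
\label{sub}
\end{equation}
Write $n_i=n(i)$ and $W_i=W(i)$. Equation (\ref{count}) becomes
\begin{equation}
n_i=n_{i-1}-W_i+Z(i)+R(n_i).
\label{step}
\end{equation}
We compare it with the deterministic sequence that starts from $\bar n_0=0$ and obeys
\begin{equation}
\bar n_i=\max\big(0,\ \bar n_{i-1}+N_*-N_c-W_i\big).
\label{lind}
\end{equation}
This has the form of Lindley's equation for a queue \cite{lindley}.

Choose $E_0$ so that $W(0)=N_*$. Since $R\ge0$ and $n_i\ge0$, equations (\ref{sub}) and (\ref{step}) give by induction $\langle n_i\rangle\ge\bar n_i$. The windows are disjoint, so $\sum_{i\ge1}W_i\le N-N_*$. We obtain
\begin{equation}
\langle n_M\rangle\ge\bar n_M\ge M(N_*-N_c)-(N-N_*).
\label{lower}
\end{equation}
This is (\ref{intro}). It holds for every $N$, $M$, $\kappa$ and energy distribution.

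For the upper bound $E_0$ may be arbitrary. Put $n_b=\lceil\kappa N\rceil$. Let $Y(\tau)$ be the sum of the changes of $Z$ at those crossings which begin with $n\ge n_b$. By (i) and (ii) it is a martingale. There are at most $MN$ crossings, and each contributes a variance of at most $r_{n_b}\le1/(\kappa^2N)$. Doob's inequality gives, for $\mu=\max_{\tau\le M}|Y(\tau)|$,
\begin{equation}
\langle\mu\rangle\le2\langle Y(M)^2\rangle^{1/2}\le2\sqrt M/\kappa .
\end{equation}

Given $\tau$, take the last state of the process up to $\tau$ in which $n\le n_b$. It exists, because the mode starts empty. In that state (\ref{count}) gives $Z\le N_*+n_b-R(n_b)$. All later crossings up to $\tau$ are counted in $Y$. Also $N_c-R(n_b)\le(1+\ln n_b)/\kappa$, since $r_i\le1/(\kappa i)$. Hence
\begin{equation}
Z(\tau)\le N_*-N_c+n_b+\frac{1+\ln n_b}{\kappa}+2\mu .
\label{Zup}
\end{equation}
Comparison of the sum (\ref{R}) with an integral gives
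\begin{equation}
R(n)\le-\kappa^{-1}\ln(1-e^{-\kappa n}),\qquad n\ge1.
\end{equation}
So either $n_i<1/\kappa$ or $R(n_i)<1/\kappa$. In both cases (\ref{step}) and (\ref{Zup}) yield
\begin{align}
n_i\le{}&\max\big(0,\ n_{i-1}+N_*-N_c-W_i\big)\nonumber\\
&+n_b+(2+\ln n_b)/\kappa+2\mu .
\end{align}
The map in (\ref{lind}) is nondecreasing with slope at most one, so these errors at most add. Therefore
\begin{align}
&\langle\max(0,\,n_M-\bar n_M)\rangle\le M\Delta,\nonumber\\
&\Delta=n_b+\frac{2+\ln n_b+4\sqrt M}{\kappa}.
\label{upper}
\end{align}
For the choice $W(0)=N_*$, (\ref{lower}) and (\ref{upper}) together give
\begin{equation}
\langle|n_M-\bar n_M|\rangle\le2M\Delta .
\label{main}
\end{equation}

These bounds determine the threshold. For small $\kappa$ the same integral comparison gives $N_c=\kappa^{-1}[\ln\kappa^{-1}+O(1)]$. Define
\begin{equation}
\beta_c=\frac{2\pi g^2N_*}{\ln N_*}.
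\label{bc}
\end{equation}
Let $N$ grow with $M$ and $\beta/\beta_c$ fixed, and with $N_*/N$ bounded below. Then
\begin{equation}
\frac{N_c}{N_*}\to\frac{\beta}{\beta_c},\qquad
\frac{\Delta}{N}=O\Big(\frac{\ln\ln N}{\ln N}\Big).
\end{equation}

If $\beta>\beta_c$, then $\bar n_M=0$ for large $N$. The yield per electron tends to zero, wherever the sweep starts.

If $\beta<\beta_c$ and the sweep starts at the fullest window, $n_M/N$ is given to leading order by (\ref{lind}). Each slower electron that is passed can absorb only once. After the beam has been passed, the output keeps growing by $N_*(1-\beta/\beta_c)$ photons per period. For a beam contained in one window,
\begin{equation}
\frac{n_M}{N}\to M\Big(1-\frac{\beta}{\beta_c}\Big).
\label{narrow}
\end{equation}
For example, $\beta=\beta_c/2$ and $M=10$ give five photons per electron, ten times the yield in \cite{zhang}. The threshold depends on the energy distribution only through $N_*$. It is the critical bound of the chirped laser.

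To see the scales, take the parameters of \cite{zhang}: wavelength $785$ nm, intensity $10^{19}$ W/m$^2$ and electron density $10^{23}$ m$^{-3}$. Then $eA/m=0.015$. The mean free path for spontaneous scattering into other modes is $3m^2/(4\alpha e^2A^2k)\simeq5.7$ cm. The omission of those modes requires a shorter interaction than this.

For $E=7.68$ MeV we have $k'=1.42$ keV, $1/\Gamma\simeq1.8$ mm and $\Gamma/\Omega\simeq0.1$. With $N_*=N$, one period at threshold is $3\,{\rm mm}\times\ln N$ long. This is comparable to the mean free path, so many periods would need a denser beam. For $E=307$ MeV we have $k'=2.26$ MeV, and the window is $0.7\%$ of the beam energy. But now $1/\Gamma\simeq2.8$ m, so this example is far outside the range of a lossless single-mode theory.

\section{Pulse trains and collective amplification\label{S5}}

Section \ref{S4} takes the weak-coupling limit before $N$ becomes large. We now check that the many-photon yield does not depend on this order. We keep all the transitions in (\ref{H}), allow any $N$ at fixed $\Gamma/\Omega$, and consider a narrow beam with a seed. The laser is divided into $M$ pulses, one for each recoil.

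Fix $0<\eta\le1/2$, $w>0$, $0<\zeta<1$ and $M$. We construct a train of duration
\begin{equation}
T\le\frac{CM}{\Gamma\sqrt\zeta},
\label{T}
\end{equation}
with the following property. Whenever $\Omega|x_j|\le w\Gamma$, $\Gamma/\Omega\le c_0$, and the initial photon number satisfies $\eta N\le n_0\le N/\eta$,
\begin{equation}
{\rm Prob}\big[n<n_0+(1-\zeta)MN\big]\le\frac{C'}{\sqrt N}.
\label{uniform}
\end{equation}
Constants $C$ depend only on $\eta$ and $w$, while $c_0>0$ and $C'$ depend also on $M$ and $\zeta$. The same train works for all such seeds and beams. In contrast with the higher resonances of \cite{kg}, the length (\ref{T}) contains no power of $\Omega/\Gamma$.

We start from the mean-field equations
\begin{align}
i\dot z&=gh\sum_j\langle\varphi_j|S_j|\varphi_j\rangle,\nonumber\\
i\dot\varphi_j&=\big[H_j+gh(z^*S_j+zS_j^\dagger)\big]\varphi_j .
\label{mf}
\end{align}
Here $H_j$ is the diagonal term of electron $j$ in (\ref{H}), $z(0)=\sqrt{n_0}$, and $\varphi_j(0)$ is the level $l_j=0$. We first keep only the transition $r-1\to r$ during pulse $r$. Then we restore the other transitions, and finally the quantum fluctuations.

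During pulse $r$, measure time in units of $1/(\Gamma\sqrt r)$, and put
\begin{equation}
\tilde\delta=\frac{\delta+(r-1)\Omega}{\Gamma\sqrt r},\quad
\varepsilon_j=\frac{\Omega x_j}{\Gamma\sqrt r},\quad
\nu=\frac{|z|^2}{rN}.
\end{equation}
Let $u_j$ and $v_j$ be the amplitudes of levels $r-1$ and $r$. Initially $v_j=0$, and $\rho_j=|u_j|^2+|v_j|^2$ is constant. Define a unit vector $\mathbf s$ for each electron by
\begin{equation}
s_1+is_2=\frac{2v^*u\,z^*}{\rho|z|},\qquad s_3=\frac{|u|^2-|v|^2}{\rho}.
\end{equation}
Let $\av{\cdot}$ be the average over electrons with weights $\rho_j$, and let $b=\sum_j\rho_j/(rN)\le1$. Equations (\ref{mf}) become
\begin{align}
&\dot{\mathbf s}=\mathbf s\times\mathbf B,\qquad \mathbf B=(2h\sqrt\nu,\,0,\,-D),\nonumber\\
&D=\tilde\delta+\varepsilon+\frac{hb\av{s_1}}{2\sqrt\nu},\qquad
\nu=\nu_0+\frac b2\av{1-s_3}.
\label{bloch}
\end{align}
With respect to the weighted average, $\mathbf B$ is twice the gradient of
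\begin{equation}
\mathcal H=\av{\tfrac12(\tilde\delta+\varepsilon)(1-s_3)+h\sqrt\nu\,s_1}.
\end{equation}

Assume $\eta\le\nu_0\le1/\eta$, and put $\delta_0=w+1+1/(2\sqrt\eta)$. The pulse moves $(\tilde\delta,h)$ along three straight legs,
\begin{equation}
(\delta_0,0)\to(\delta_0,1)\to(-\delta_0,1)\to(-\delta_0,0),
\end{equation}
each in a time $\Theta$. On the outer legs $|D|\ge1$, and on the middle leg $B_1\ge2\sqrt\eta$. So $\mathbf B$ is bounded away from zero for all values of $\av{s_1}$ and $\av{s_3}$ in $[-1,1]$.

Brouwer's theorem, applied to these two averages, gives a stationary state $\mathbf s^0=-\mathbf B^0/\omega$, where $\omega=|\mathbf B^0|$. It satisfies $\omega s_3^0=\tilde\delta+\varepsilon-h^2b\av{1/\omega}$. Completing squares, as in the BCS theory, we find
\begin{align}
\mathcal D&\equiv\mathcal H(\mathbf s)-\mathcal H(\mathbf s^0)\nonumber\\
&=\tfrac14\av{\omega\big[(s_1+2h\sqrt\nu/\omega)^2+s_2^2+(s_3-s_3^0)^2\big]}.
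\label{sos}
\end{align}
To verify this, expand the right side and use $|\mathbf s|=1$ and the expression for $\nu$. The result is $\mathcal H(\mathbf s)$ plus a constant, and it vanishes at $\mathbf s^0$.

The change of $\sqrt\nu$ is controlled by that of $s_3$. Hence $\mathcal D$ lies between two positive constant multiples of $\av{|\mathbf s-\mathbf s^0|^2}$. The state $\mathbf s^0$ is therefore the unique minimum, and its Hessian is bounded below uniformly in $N$.

Write $\mathbf s^0=(\sin\vartheta,0,\cos\vartheta)$, and let primes denote derivatives with respect to $t/\Theta$. The implicit function theorem bounds $\vartheta'$ and $\vartheta''$ in mean square on each leg. Each $\vartheta_j$ is a smooth function of the parameters and of the two averages, so these derivatives are also bounded for every electron.

Let $\partial^*$ be the derivative with respect to $t/\Theta$ when every spin is rotated with its $\vartheta_j$ about the second axis. The three quantities squared in (\ref{sos}), and their $\partial^*$ derivatives, vanish at $\mathbf s^0$ and are Lipschitz in mean square. Hence $|\partial^*\mathcal D|\le C\mathcal D$.

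The rotation contributes $\frac12\av{\vartheta'(B_1s_3-B_3s_1)}=\frac12\av{\vartheta'\dot s_2}$ to $\partial^*\mathcal D$. Since (\ref{bloch}) conserves $\mathcal H$ at fixed parameters,
\begin{equation}
\frac{d}{dt}\Big[\mathcal D+\frac{\av{\vartheta's_2}}{2\Theta}\Big]
=\frac{\partial^*\mathcal D}{\Theta}+\frac{\av{\vartheta''s_2}}{2\Theta^2}.
\end{equation}
Both averages here are bounded by $C\sqrt{\mathcal D}$. After a sufficiently large multiple of $\Theta^{-2}$ is added, the bracket is comparable to $\mathcal D+\Theta^{-2}$, and its logarithmic derivative is at most $C/\Theta$.

At the start $s_3=s_3^0=1$, so $\mathcal D=0$. After the three legs, therefore, $\mathcal D\le C/\Theta^2$. At the end $s_3^0=-1$, so the fraction left in level $r-1$ is at most $C/\Theta^2$.

Choose $\Theta=\Theta_0M^{1/3}r^{1/6}$ for pulse $r$. Since $\sum_{r\le M}r^{-1/3}\le\frac32M^{2/3}$, the fractions left behind add up to at most $3C/(2\Theta_0^2)$. We make this equal to $\zeta/4$. The total duration is then at most $9\Theta_0M/(2\Gamma)$, which is (\ref{T}). At least three quarters of the beam takes each step, so the assumption on $\nu_0$ holds by induction. Finally $|z(T)|^2\ge n_0+(1-\zeta/4)MN$.

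Now restore the other transitions in (\ref{mf}). In the interaction picture of the $H_j$, the right sides are Lipschitz in the norm $|z|/\sqrt N+\max_j\|\varphi_j\|$, uniformly in $N$ and $\Omega$. The solution just found occupies only the levels $0,\dots,M$. On it, the omitted terms are finite sums of functions with bounded derivatives, multiplied by $e^{\pm i(l-r)\Omega t}$ with $l\ne r$. Their time integrals are $O(\Gamma/\Omega)$. By Gronwall's inequality, the change of $z/\sqrt N$ is of the same order. For small enough $c_0$, the full equations (\ref{mf}) thus give
\begin{equation}
|z(T)|^2\ge n_0+(1-\zeta/2)MN .
\label{zT}
\end{equation}

For the fluctuations we use the counting method of \cite{pickl,lp}. Let the exact state $\Psi$ start with a coherent seed of amplitude $z(0)$. Put $a_1=a-z$ and $Q_j=1-|\varphi_j\rangle\langle\varphi_j|$, and define
\begin{equation}
\mathcal K=\sum_j\langle Q_j\rangle,\qquad \mathcal N=\langle a_1^\dagger a_1\rangle+\mathcal K .
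\end{equation}
The Schr\"odinger equation and (\ref{mf}) give
\begin{align}
\dot{\mathcal N}\le2g\|a_1\Psi\|\Big(&\Big\|\sum_j\big(S_j-\langle\varphi_j|S_j|\varphi_j\rangle\big)\Psi\Big\|\nonumber\\
&+\Big\|\sum_j[S_j,Q_j]\Psi\Big\|\Big).
\label{Ndot}
\end{align}
Both sums consist of one-electron operators $O_j$ with $\langle\varphi_j|O_j|\varphi_j\rangle=0$. Their norms are at most $o=2$ and $o=1$, respectively.

Write $O_j=O_jQ_j+L_j$, with $L_j=Q_jO_j(1-Q_j)$. The first parts contribute at most $o\sqrt{N\mathcal K}$. For $i\ne j$,
\begin{equation}
|\langle L_i\Psi|L_j\Psi\rangle|=|\langle L_j^\dagger\Psi|L_i^\dagger\Psi\rangle|\le o^2\|Q_i\Psi\|\|Q_j\Psi\|,
\end{equation}
so the second parts contribute at most $o\sqrt{N(\mathcal K+1)}$. Equation (\ref{Ndot}) then gives $\dot{\mathcal N}\le6\Gamma(\mathcal N+1)$, with $\mathcal N(0)=0$. Using $|\langle a\rangle|\le\langle\sqrt{n+1}\rangle$, we obtain
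\begin{equation}
\big\langle(\sqrt{n+1}-|z|)^2\big\rangle\le\langle a_1^\dagger a_1\rangle+1\le e^{6\Gamma T}.
\label{fluct}
\end{equation}

By (\ref{zT}) and Chebyshev's inequality, the event in (\ref{uniform}) has probability $O(1/N)$ for the coherent seed. Because $n-\sum_jl_j$ is conserved, this probability is a Poisson average over the initial photon number. The number $n_0$ has weight at least $1/(e\sqrt{n_0})$ in that average. This proves (\ref{uniform}).

The same conservation law extends the result to any seed state, including chaotic light. One only adds the probability that its photon number lies outside $[\eta N,N/\eta]$.

\section{Photon statistics and coherence\label{S6}}

We return to the unseeded process of section \ref{S4}. For a beam contained in the first window, its statistics can be found exactly. Only emission crossings occur. Continue the sweep until all electrons have dropped out, or forever if they never do.

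Let $F_i$ be the number of failures while the mode holds $i-1$ photons, counted as if the supply of electrons were unlimited. By (\ref{rule}) the $F_i$ are independent, with ${\rm Prob}(F_i=f)=(1-q^i)q^{if}$. Each failure removes one electron. The photon number therefore reaches $p$ precisely when $F_1+\dots+F_p\le N-1$. The generating function is
\begin{align}
&\sum_{f\ge0}\lambda^f\,{\rm Prob}(F_1+\dots+F_p\le f)\nonumber\\
&\quad=\frac1{1-\lambda}\prod_{i=1}^p\frac{1-q^i}{1-\lambda q^i}
=\sum_{f\ge0}\lambda^f\prod_{i=1}^p(1-q^{f+i}),
\end{align}
where the last step is the $q$-binomial theorem. Hence
\begin{equation}
{\rm Prob}(n\ge p)=\prod_{i=N}^{N+p-1}(1-q^i),
\label{law}
\end{equation}
independently of the energies inside the window.

For fixed $\kappa N$ and large $N$, (\ref{law}) is the geometric law of chaotic light, with mean $e^{\kappa N}-1$. In general, the probability that the emission never stops is
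\begin{equation}
P_{\rm las}=\prod_{i\ge N}(1-q^i)=\exp\Big[-\sum_{j\ge1}\frac{q^{jN}}{j(1-q^j)}\Big].
\label{plas}
\end{equation}
Put $\kappa N=\ln\kappa^{-1}+\sigma$ and let $\kappa\to0$. Only $j=1$ survives, and
\begin{equation}
P_{\rm las}\to\exp(-e^{-\sigma}).
\end{equation}
This is the shape of the transition at $\beta_c$. Its relative width is of order $1/\ln N$. The total number of failures has the Euler distribution, which appears in \cite{ss} as a strong-coupling approximation for one sweep.

For a beam of any width, (\ref{main}) shows that $n_M/N$ concentrates at $\bar n_M/N$. Since $0\le n_M\le MN$, all its moments concentrate too. Whenever $\bar n_M/N$ has a positive limit,
\begin{equation}
\frac{\langle a^{\dagger p}a^p\rangle}{\langle a^\dagger a\rangle^p}\to1\qquad\text{for every }p.
\end{equation}
The output is then coherent to all orders in Glauber's sense \cite{glauber}. Chaotic light would give $p!$.

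In \cite{zhang} a nonzero amplitude $\langle a\rangle$ was taken as the mark of a laser. Without a seed, the conservation of $n-\sum_jl_j$ makes the state of the mode diagonal in $n$. So $\langle a\rangle=0$, although the photon number is uncertain. With a coherent seed, (\ref{fluct}) gives $|\langle a\rangle-z|\le e^{3\Gamma T}$, while $|z|$ is of order $\sqrt{MN}$. For large $N$ the pulse train of section \ref{S5} therefore produces a true coherence amplitude.

\section{Conclusions\label{S7}}

In the single-mode quantum theory, the yield of a $\gamma$-ray laser driven by wiggling electrons is not limited to one half or one photon per electron. The beam also need not be narrower than the recoil. With a chirped background laser, lasing from the vacuum sets in when the number of electrons in one recoil window exceeds $N_c$. The output then follows (\ref{lind}) and grows linearly with the range of the chirp. For a narrow beam the probability of lasing is (\ref{plas}). With a seed, almost $M$ photons per electron are obtained in a length proportional to $M$, uniformly in $N$.

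The threshold law is established in the weak-coupling limit, and for separated groups of overlapping crossings in the two-level approximation. We have not proved it for a broad continuous beam with $N\to\infty$ at fixed $\Gamma/\Omega$. The result that does hold in that order of limits needs a narrow beam and a seed. The model also requires $Mk'\ll E$, and omits spontaneous scattering, space charge and competing modes. These effects restrict any experiment \cite{debus}, and by our estimates they remain a severe obstacle for MeV photons.

\begin{thebibliography}{99}
\bibitem{zhang} Q.-R. Zhang, arXiv:1408.3112 (2014).
\bibitem{bm} W. Becker and J. K. McIver, Phys. Rev. A {\bf 27}, 1030 (1983).
\bibitem{boni} R. Bonifacio, N. Piovella, G. R. M. Robb and A. Schiavi, Phys. Rev. ST Accel. Beams {\bf 9}, 090701 (2006).
\bibitem{k15} P. Kling {\it et al.}, New J. Phys. {\bf 17}, 123019 (2015).
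\bibitem{k19} P. Kling {\it et al.}, Phys. Rev. A {\bf 99}, 053823 (2019).
\bibitem{k21} P. Kling {\it et al.}, Phys. Rev. Research {\bf 3}, 033232 (2021).
\bibitem{debus} A. Debus {\it et al.}, Phys. Scr. {\bf 94}, 074001 (2019).
\bibitem{osc} P. Kling and E. Giese, Sci. Rep. {\bf 16}, 10521 (2026).
\bibitem{dattoli} G. Dattoli, A. Curcio and E. Di Palma, arXiv:2611.19878 (2026).
\bibitem{kg} P. Kling and E. Giese, Phys. Rev. Research {\bf 5}, 033057 (2023).
\bibitem{kmr} N. M. Kroll, P. L. Morton and M. N. Rosenbluth, IEEE J. Quantum Electron. {\bf 17}, 1436 (1981).
\bibitem{peik} E. Peik {\it et al.}, Phys. Rev. A {\bf 55}, 2989 (1997).
\bibitem{sam} M. Samoylova {\it et al.}, arXiv:1404.2546 (2014); arXiv:1503.05616 (2015).
\bibitem{ag} A. Altland and V. Gurarie, Phys. Rev. Lett. {\bf 100}, 063602 (2008).
\bibitem{it} A. P. Itin and P. T\"orm\"a, Phys. Rev. A {\bf 79}, 055602 (2009).
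\bibitem{sl} N. A. Sinitsyn and F. Li, Phys. Rev. A {\bf 93}, 063859 (2016).
\bibitem{ss} C. Sun and N. A. Sinitsyn, Phys. Rev. A {\bf 94}, 033808 (2016).
\bibitem{syc} N. A. Sinitsyn, E. A. Yuzbashyan, V. Y. Chernyak, A. Patra and C. Sun, Phys. Rev. Lett. {\bf 120}, 190402 (2018).
\bibitem{lz} L. D. Landau, Phys. Z. Sowjetunion {\bf 2}, 46 (1932); C. Zener, Proc. R. Soc. A {\bf 137}, 696 (1932).
\bibitem{lindley} D. V. Lindley, Proc. Cambridge Philos. Soc. {\bf 48}, 277 (1952).
\bibitem{pickl} P. Pickl, Lett. Math. Phys. {\bf 97}, 151 (2011).
\bibitem{lp} N. Leopold and P. Pickl, SIAM J. Math. Anal. {\bf 52}, 4900 (2020).
\bibitem{glauber} R. J. Glauber, Phys. Rev. {\bf 130}, 2529 (1963).
\end{thebibliography}
\end{document}
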